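\documentstyle[aps,prl]{revtex}
\begin{document}
\title{Nonlocal kinetic roughening: an exact expansion about the KPZ fixed point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
We expand the nonlocal Kardar-Parisi-Zhang equation, with kernel $r^{\rho-d}$, about the strong coupling fixed point of the local equation. In one dimension the first order is solved exactly and gives $\chi=\frac12-(\frac14+\frac{3}{2\pi})\rho+O(\rho^2)$ and $z=\frac32-(\frac34-\frac{3}{2\pi})\rho+O(\rho^2)$, in place of earlier uncontrolled estimates. A $1/r$ kernel produces logarithms with exact powers, and the exponents are found to depend on the geometry of the coupling. For an anisotropic surface in two dimensions we obtain the exponents to order $\rho^2$.
\end{abstract}

``[T]he sets of exponents given in the literature for many systems belonging to this class, vary considerably from author to author and depend strongly on the method of derivation.''\cite{ks} This was said of growing surfaces in general, but it applies with special force to the nonlocal version of the Kardar-Parisi-Zhang (KPZ) equation\cite{kpz}. The local equation in one dimension is understood in great detail. Yet once its nonlinearity is given a power law tail, the available theories disagree even on whether the surface becomes rougher or smoother. Can our knowledge of the local problem be used to decide?

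The nonlocal equation was proposed by Mukherji and Bhattacharjee (MB)\cite{mb} for growth with long range interactions. It reads
\begin{equation}
\partial_t h=\kappa\nabla^2h+\eta+\frac12\int d{\bf r}'\,\vartheta({\bf r}')\,
\nabla h({\bf r+r'},t)\cdot\nabla h({\bf r-r'},t), \label{model}
\end{equation}
with Gaussian noise $\langle\eta\eta\rangle=2\Delta\,\delta({\bf r-r'})\delta(t-t')$ and, in Fourier space, $\hat\vartheta(k)=\lambda_0+\lambda_\rho k^{-\rho}$. In a system of size $L$ the width saturates at $W\sim L^\chi$ after a time $t_L\sim L^z$, and before that it grows as $t^\beta$ with $\beta=\chi/z$. MB found a long range (LR) fixed point with $\chi+z=2-\rho$, and their one loop renormalization group (RG) gives
\begin{equation}
z=2+\frac{(d-2-2\rho)(d-2-3\rho)}{(3+2^{-\rho})d-6-9\rho}. \label{oneloop}
\end{equation}

In $d=1$ the fixed point coupling is not small, so nothing controls Eq.~(\ref{oneloop}). It has a pole at $\rho\approx-0.205$ and violates an exact exponent inequality over a range of negative $\rho$\cite{ks}. Its slope at $\rho=0$ is $dz/d\rho=-(1-\ln2)/4\approx-0.077$. A Flory argument gives $-3/4$\cite{tang}, and mode coupling gives a numerical curve based on an ansatz for the scaling function\cite{hu}. Katzav obtained $z=(3-3\rho)/2$, from a Gaussian steady state for suitably correlated noise\cite{kexact} and from a self-consistent expansion\cite{ksce}. That result belongs to a different vertex, with both gradients at the same point, and the RG which recovers it could not be extended to Eq.~(\ref{model})\cite{kfix}. We know of no controlled determination of the LR exponents of Eq.~(\ref{model}) in one dimension.

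We show here that these exponents are
\begin{equation}
\chi=\frac12-\left(\frac14+\frac{3}{2\pi}\right)\rho+O(\rho^2),\qquad
z=\frac32-\left(\frac34-\frac{3}{2\pi}\right)\rho+O(\rho^2), \label{main}
\end{equation}
so that $\beta=1/3-4\rho/3\pi+O(\rho^2)$. The slope of $z$, $-0.2725$, is about $3.5$ times the one loop value. The derivation has two parts. The first is an exact calculation of the first order response of the KPZ equation to a nonlocal term, to all orders in the local nonlinearity. The second turns this response into exponents by an RG argument, whose assumptions are the customary ones and are stated where they enter.

The small parameter is seen in real space. For $d=1$ the tail of the kernel is $\frac12\alpha|y|^{\rho-1}$, with $\alpha=\lambda_\rho/[\Gamma(\rho)\cos(\pi\rho/2)]\simeq\rho\lambda_\rho$. An octave of $y$ therefore carries only a fraction $O(\rho)$ of the weight of all shorter distances. We write $\vartheta(y)=\lambda\delta(y)+\theta(y)$, keep $\lambda$ exactly, and treat as a perturbation
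\begin{equation}
V(x)=\frac12\int dy\,\theta(y)\,h'(x+y)h'(x-y).
\end{equation}
For the moment $\theta$ is even, of finite range, and zero near the origin. Expanding about the short range fixed point is familiar from magnets with long range exchange\cite{sak}. What has to be supplied for a growing surface is a way of doing the averages.

We measure the effect of $V$ on the growth velocity. A model in the KPZ class has two large scale parameters: the nonlinearity $\lambda$, and the amplitude $A$ defined by $\langle[h(x)-h(0)]^2\rangle\simeq A|x|$. On a large ring with a small mean tilt $m$, they fix the velocity, width and relaxation time through\cite{km}
\begin{equation}
v(m,L)\simeq v(0,\infty)+\frac{\lambda m^2}{2}-\frac{\lambda A}{2L},\qquad
W\sim(AL)^{1/2},\qquad t_L\sim\frac{L^{3/2}}{|\lambda|A^{1/2}}. \label{kmeq}
\end{equation}
Both parameters can thus be read from $v(m,L)$. For the KPZ equation itself the steady state on a ring is a Brownian bridge with $A=\Delta/\kappa$\cite{bridge}.

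The change of $v$ follows from the Cole-Hopf transformation. With $c=\lambda/2\kappa$, the function $Z=e^{ch}$ obeys $\partial_tZ=\kappa Z''+c(\eta+V)Z$, up to a constant velocity independent of $V$. Start $h$ from a bridge at time $0$. Let $\bar Z=e^{c\bar h}$ solve the unperturbed equation backward from time $t$, in the same noise, starting from an independent bridge. At zeroth order and at any intermediate time $t'$, the profiles $h$ and $\bar h$ are both bridges up to additive constants. They are also independent, because they are built from the noise before and after $t'$.

The quantity $c^{-1}\ln\int Z\bar Z\,dx$, taken at time $t$, differs from the mean height by an amount set by the widths of the two profiles, and so it grows with velocity $v$. By Duhamel's formula its first order change is $\int_0^tdt'\int dx\,p\,V$, where\cite{mollify}
\begin{equation}
p(x)=e^{c[h(x)+\bar h(x)]}\Big/\int_0^L dx'\,e^{c[h(x')+\bar h(x')]}
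\end{equation}
is the midpoint density of the directed polymer\cite{mid}. The law of the integrand does not depend on $t'$, and therefore $\delta v=\langle\int pV\,dx\rangle$. A tilt is removed from the unperturbed dynamics by a Galilean transformation, and only replaces $h'$ by $m+h'$ in $V$. The terms linear in $m$ cancel, since $\langle p(0)h'(y)\rangle$ is odd in $y$. Hence
\begin{equation}
\delta v(m,L)=\frac12\int dy\,\theta(y)\,[m^2+C_L(y)],\qquad
C_L(y)=L\langle p(0)h'(y)h'(-y)\rangle . \label{resp}
\end{equation}
Only a static average over two bridges is left. In particular, the unknown steady state of Eq.~(\ref{model}) is not needed.

To evaluate it, take as unit of length the weak to strong coupling crossover scale $\ell=8\kappa^3/\lambda^2\Delta$, so that $c^2A=2$. Then $c(h+\bar h)=2B$ and $c(h-\bar h)=2\tilde B$ define independent standard bridges. As $p$ involves $B$ alone, and $\langle\tilde B'(y)\tilde B'(-y)\rangle=-1/L$,
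\begin{equation}
C_L(y)=\frac A2\left[G_L(y)-\frac1L\right],\qquad
G_L(y)=L\langle p(0)B'(y)B'(-y)\rangle . \label{CG}
\end{equation}
We next use the known mapping of a Brownian Gibbs weight to Liouville quantum mechanics\cite{lqm}. With $B(0)=0$ and $U(x)=U_0+B(x)$ one has the identity $p(0)=\int dU_0\,e^{2U_0}\exp(-\frac12\int e^{2U}dx)$. The Feynman-Kac Hamiltonian is $H=-\frac12\partial_U^2+\frac12e^{2U}$, and a factor $B'$ inserts $[U,H]=\partial_U$. For $0<y<L/2$, therefore,
\begin{equation}
G_L(y)=\sqrt{2\pi L^3}\;{\rm Tr}\left[e^{2U}e^{-yH}\partial_U\,e^{-(L-2y)H}\partial_U\,e^{-yH}\right]. \label{trace}
\end{equation}

The eigenfunctions of $H$ are the Bessel functions $\psi_k=K_{ik}(e^U)$, $k>0$, with energy $k^2/2$. The matrix element we need is\cite{gr}
\begin{equation}
M(k,q)=\int dU\,e^{2U}\psi_k\psi_q=\frac12\,w(k+q)\,w(k-q),\qquad
w(x)=\frac{\pi x/2}{\sinh(\pi x/2)},
\end{equation}
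and the spectral measure is $(2/\pi^2)k\sinh\pi k\,dk=k^2dk/[\pi M(k,k)]$. Expanding the middle propagator of Eq.~(\ref{trace}) gives
\begin{equation}
G_L(y)=-\sqrt{\frac{2L^3}{\pi}}\int_0^\infty dk\,k^2e^{-Lk^2/2}F_k(y),\qquad
F_k(y)=\frac{\int dU\,e^{2U}\phi_k^2}{M(k,k)}, \label{maxwell}
\end{equation}
where $\phi_k=e^{-y(H-k^2/2)}\psi_k'$. All the dependence on $L$ now sits in a normalized Maxwell distribution, for which $\langle k^2\rangle=3/L$.

Differentiating the eigenvalue equation yields $(H-k^2/2)\psi_k'=-e^{2U}\psi_k$, and so $\partial_y\phi_k=e^{-y(H-k^2/2)}e^{2U}\psi_k$. We expand this in the $\psi_q$ and integrate over $y$, to find
\begin{equation}
\phi_k=-\frac1\pi\,{\rm P}\!\int_{-\infty}^{\infty}dq\,\frac{q^2}{q^2-k^2}\,
\frac{M(k,q)}{M(q,q)}\,e^{-y(q^2-k^2)/2}\,\psi_q . \label{phi}
\end{equation}
No integration constant is missing. Both sides obey $\partial_y\phi=-(H-k^2/2)\phi$ and have the same $y$ derivative, so they can differ only by a multiple of $\psi_k$. As $U\to-\infty$, where $\psi_k$ is a standing wave, the left side approaches $\psi_k'$, while the principal value leaves only the wave in quadrature with $\psi_k$. The multiple is therefore zero.

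The integrand of Eq.~(\ref{phi}) is even in $q$, so its residues at $\pm k$ cancel and the contour may be moved to any line ${\cal C}$ with $0<{\rm Im}\,q<1$. Inserting it in Eq.~(\ref{maxwell}), we obtain
\begin{eqnarray}
F_k(y)&=&\frac1{\pi^2}\int_{\cal C}\!\int_{\cal C}dq\,dq'\,
\frac{q^2q'^2\,\Omega(k,q,q')}{(q^2-k^2)(q'^2-k^2)}\,e^{-y(q^2+q'^2-2k^2)/2}, \label{F}\\
\Omega&=&\frac{M(k,q)M(q,q')M(q',k)}{M(k,k)M(q,q)M(q',q')}. \nonumber
\end{eqnarray}
Eqs.~(\ref{resp}), (\ref{CG}), (\ref{maxwell}) and (\ref{F}) solve the first order problem for all $L$ and $\lambda$. At fixed $y$ and large $L$ they give
\begin{equation}
C_L(y)=C_\infty(y)-\frac AL[1+\tau(y)]+O(L^{-2}),\qquad
\tau(y)=-\frac12+\frac32\left.\frac{\partial F_k(y)}{\partial(k^2)}\right|_{k=0}, \label{tau}
\end{equation}
and comparison with Eq.~(\ref{kmeq}) identifies
\begin{equation}
\delta\lambda=\int dy\,\theta(y),\qquad
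\frac{\delta A}{A}=\frac1\lambda\int dy\,\theta(y)\,\tau(|y|). \label{shift}
\end{equation}

The exponents are decided by $\tau$ at large $y$. The function $\Omega$ is even in each argument and equals $1$ at the origin. When all imaginary parts are at most $3/4$ in size, it is analytic and bounded by a constant times $e^{\pi(|k|+|q|+|q'|)}$. By Cauchy's formula its derivatives obey similar bounds in a smaller strip. For $y\ge1$ put $\epsilon=1/y$, $K=k\sqrt y$, $Q=q\sqrt y$, $Q'=q'\sqrt y$, and choose ${\rm Im}\,Q={\rm Im}\,Q'=1/2$, which keeps $|Q^2-K^2|\ge1/4$. Differentiation under the integral then shows that $yF_k(y)$ is a smooth function of $K^2$ and of $\epsilon\in[0,1]$. Its derivatives up to second order are $O(e^{K^2+c_0K})$ for a constant $c_0$, uniformly in $\epsilon$.

At $\epsilon=0$ we have $\Omega=1$, and the double integral factorizes:
\begin{equation}
yF_k\big|_{\epsilon=0}=\left[\frac{e^{K^2/2}}{\pi}\int dQ\,\frac{Q^2e^{-Q^2/2}}{Q^2-K^2}\right]^2
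=\frac2\pi\left[1-K^2+O(K^4)\right].
\end{equation}
Here we used $\int dQ\,Q^{-2}e^{-Q^2/2}=-\sqrt{2\pi}$ on the shifted line. By Taylor's theorem,
\[
F_k(y)=F_0(y)-\frac2\pi k^2[1+O(1/y)]+O\!\left(yk^4e^{K^2+c_0K}\right),
\]
with $F_0=2/\pi y+O(y^{-2})$. For $y\le L/4$ the Maxwell weight dominates the remainder, and so, uniformly for $1\le y\le L/4$,
\begin{equation}
G_L(y)=-F_0(y)+\frac{6}{\pi L}+O\!\left(\frac1{yL}+\frac{y}{L^2}\right). \label{asym}
\end{equation}
It follows that
\begin{equation}
\tau(y)=-b+O(\ell/y),\qquad b=\frac12+\frac3\pi . \label{b}
\end{equation}
Because the estimate is uniform, the range of the kernel may also grow with the system. For $\theta=\alpha/2|y|$ on $\ell<|y|<L/4$, Eqs.~(\ref{resp}) and (\ref{asym}) give $\partial_m^2\delta v=\alpha\ln L+O(1)$ and $\delta v(0,L)-\delta v(0,\infty)=-(\alpha A/2L)[(1-b)\ln L+O(1)]$. These logarithms are what the RG has to sum.

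To sum them, cut the kernel off at $|y|=R\gg\ell$ and let $R$ increase. We make two assumptions. One is KPZ universality for the truncated model, so that distances much shorter than $R$ matter only through its parameters $\lambda(R)$ and $A(R)$. The other is that the flow has an expansion in the dimensionless strength of the tail, $\mu=\alpha R^\rho/\lambda(R)$. A new shell has weight $\alpha R^\rho\,d\ln R$, and its interference with the neighboring shells is of order $\mu^2$. Eqs.~(\ref{shift}) and (\ref{b}) then give
\begin{equation}
\frac{d\ln\lambda}{d\ln R}=\mu+O(\mu^2),\qquad
\frac{d\ln A}{d\ln R}=-b\mu+O(\mu^2),\qquad
\frac{d\mu}{d\ln R}=\rho\mu-\mu^2+O(\mu^3). \label{flow}
\end{equation}

Besides the KPZ point $\mu=0$ there is the LR fixed point $\mu^*=\rho+O(\rho^2)$. It lies at strong coupling in $\lambda$ but at weak coupling in $\mu$, and this is why the expansion is controlled. A constant $\mu$ means $\lambda(R)\propto R^\rho$, while $A(R)\propto R^{-b\rho+O(\rho^2)}$. Setting $R\sim L$ in Eq.~(\ref{kmeq}) gives $\chi=(1-b\rho)/2+O(\rho^2)$ and recovers the MB relation $\chi+z=2-\rho$. This is Eq.~(\ref{main}).

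The calculation can be tested in three independent ways. The first is the weak coupling limit $y\ll\ell$. Integration by parts gives $\int e^{2U}\psi_k'^2=\int e^{2U}(2+k^2-e^{2U})\psi_k^2$, and $\int e^{4U}\psi_k^2=\frac23(1+k^2)M(k,k)$\cite{gr}. From the definition in Eq.~(\ref{maxwell}) we then find $F_k=\frac13(4+k^2)-\frac83(1+k^2)y+\dots$, that is, $\tau\simeq-4y/\ell$. The vanishing of $\tau(0)$ says correctly that a local nonlinearity leaves $A$ alone. On the other hand, the one loop equations of MB for $\Delta$ and $\kappa$, summed over momentum shells, give
\begin{equation}
\delta\ln\frac\Delta\kappa=\frac{\Delta}{4\pi\kappa^3}\int_0^\infty\frac{dq}{q^2}\,
\hat\vartheta(2q)\left[\hat\vartheta(2q)-\hat\vartheta(q)+3q\hat\vartheta'(q)\right].
\end{equation}
For $\hat\vartheta=\lambda+\varepsilon\cos qy$ the term linear in $\varepsilon$ is $-\Delta\lambda\varepsilon y/2\kappa^3=-4(\varepsilon/\lambda)y/\ell$, in agreement with Eq.~(\ref{shift}). The one loop theory thus captures the initial slope of $\tau$, whereas the exponents require its limiting value.

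The other two tests come from placing the gradients at arbitrary points. We do this directly in the limit $\ell\to0$, where $p$ concentrates at the maximum of $B$. Seen from its maximum, $-B$ is a Brownian excursion $e$, which is the modulus of a three dimensional bridge\cite{verv}. For $s\le t$ the Gaussian average of the two moduli is
\begin{equation}
\langle e(s)e(t)\rangle=\frac2\pi\,\sigma_s\sigma_t\left[3\sqrt{1-r^2}+(2r+r^{-1})\arcsin r\right],
\end{equation}
with $\sigma_s^2=s(L-s)/L$ and $r^2=s(L-t)/[t(L-s)]$. By Eqs.~(\ref{CG}) and (\ref{tau}), $-1-2\tau$ is the coefficient of $1/L$ in $\partial_s\partial_t\langle e(s)e(t)\rangle$.

For points on opposite sides of the maximum, $t=L-t'$, the $1/L$ coefficient of $\langle ee\rangle$ is $-(4/\pi)\sqrt{st'}\,(s+t')$. For points on the same side it is $-\pi^{-1}[(4t+2s)\sqrt{s(t-s)}+6st\arcsin\sqrt{s/t}\,]$. If $u$ is the ratio of the two distances from the growing point, differentiation gives
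\begin{equation}
\tau_{\rm opp}(u)=-\frac12-\frac{3}{2\pi}\left(\sqrt u+\frac1{\sqrt u}\right),\qquad
\tau_{\rm same}(u)=-\frac12+\frac{3}{2\pi}\left(\sqrt{\frac{1-u}{u}}+2\arcsin\sqrt u\right). \label{geom}
\end{equation}
In each geometry $\chi=(1+\tau\rho)/2+O(\rho^2)$, and $\tau_{\rm opp}(1)=-b$ confirms Eq.~(\ref{b}).

For the second test, $\tau_{\rm same}(1)=1$ gives $\chi=(1+\rho)/2$ and $z=(3-3\rho)/2$, which is Katzav's result for coincident gradients\cite{kexact,ksce}. For the third, take three points with gaps $s$ and $t$, and add the three vertices in which each point in turn is the growing one. The sum is the variation with respect to $h'$ of a translation invariant cubic functional. The flow it generates conserves $\int h'^2$ and phase space volume, and so preserves the Brownian steady state. Consequently $\tau_{\rm opp}(s/t)+\tau_{\rm same}(s/(s+t))+\tau_{\rm same}(t/(s+t))$ must vanish for all $s$ and $t$. Eq.~(\ref{geom}) satisfies this identically, because the two arcsines add up to $\pi/2$.

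We now return to Eq.~(\ref{model}) and describe the surface for the three kinds of tail. The bare value of $\mu$ is taken to be small.

Case I: $\rho>0$. Any $\mu>0$ flows to $\mu^*$, and the exponents are those of Eq.~(\ref{main}). The approach is slow, with corrections decaying as $L^{-\rho+O(\rho^2)}$. To leading order the whole crossover from KPZ behavior is described by $W^2\propto L\,\lambda(L)^{-b}$, where $\lambda(L)=\int_{-L}^{L}\vartheta\,dy$. The equation for $\mu$ used only Galilean and reflection symmetry, so it holds near the strong coupling fixed point in any dimension. An LR fixed point therefore exists at small $\rho>0$ in $d=2$ as well, where the one loop theory finds none. We cannot evaluate $b$ there.

Case II: $\rho=0$, with a tail $\alpha/2|y|$ of the same sign as $\lambda$. The tail is marginally irrelevant, $\mu\simeq1/\ln L$, and the higher orders in Eq.~(\ref{flow}) change only prefactors. Thus $\lambda\sim\ln L$ and $A\sim(\ln L)^{-b}$, which give
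\begin{equation}
W\sim L^{1/2}(\ln L)^{-\frac14-\frac3{2\pi}},\qquad
t_L\sim L^{3/2}(\ln L)^{-\frac34+\frac3{2\pi}},\qquad
W(t\ll t_L)\sim t^{1/3}(\ln t)^{-2/\pi}.
\end{equation}
These powers are not the first terms of a series, since the coupling flows to zero.

Case III: $\rho<0$. The KPZ point is stable and $\mu^*$ is repulsive, with eigenvalue $|\rho|+O(\rho^2)$. Eq.~(\ref{main}) now describes a surface rougher than KPZ, which is reached only by tuning the local nonlinearity. To leading order the condition is $\lambda_0=0$, as found by MB.

Colloid deposition and paper burning have both given $\chi\approx0.71$\cite{expt}. This has been attributed to $\rho=-0.12$\cite{mb} and to $\rho=0.42$\cite{ksce}. Eq.~(\ref{geom}) shows that the conflict in sign is not an artifact of either approximation. For small $\rho>0$ the surface is smoothed if the growing point lies between the two gradients, since $\tau_{\rm opp}\le-b$. It is roughened if both lie on one side, since $\tau_{\rm same}\ge b/2$. Contrary to a remark in Ref.~\cite{mb}, the geometry of the coupling is part of the universality class, and the decay of an interaction alone does not fix $\chi$. For Eq.~(\ref{model}), a linear extrapolation would need $\rho\approx-0.29$ together with the tuning of Case III.

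A controlled expansion is also possible for an anisotropic surface in $d=2$, with nonlinearities of opposite sign in the two directions\cite{mb,wolf}. Replace the scalar product in Eq.~(\ref{model}) by $S({\bf a},{\bf b})=a_1b_1-a_2b_2$, with $\hat\vartheta=\lambda_\rho k^{-\rho}$. This form is protected by the symmetry $x_1\leftrightarrow x_2$, $h\to-h$. With ${\bf q}_\pm={\bf k}/2\pm{\bf q}$, the one loop corrections are
\begin{eqnarray}
-k^2\delta\kappa&=&\frac{\Delta}{\kappa^2}\int\frac{d^2q}{(2\pi)^2}\,
\frac{\hat\vartheta(2{\bf q})\,\hat\vartheta({\bf k+q}_+)\,S({\bf q}_+,{\bf q}_-)\,S({\bf k},-{\bf q}_+)}{q_+^2(q_+^2+q_-^2)},\nonumber\\
\delta\Delta&=&\frac{\Delta^2}{4\kappa^3}\int\frac{d^2q}{(2\pi)^2}\,
\frac{\hat\vartheta(2{\bf q})^2S({\bf q},{\bf q})^2}{q^6}.
\end{eqnarray}
We expand the first to order $k^2$, using $S({\bf q},{\bf q})=q^2\cos2\varphi$ and the angular average $\langle\cos2\varphi\;S({\bf k},\hat{\bf q})\,{\bf k}\cdot\hat{\bf q}\rangle=k^2/4$. The relative changes of $\kappa$ and $\Delta$ per logarithmic shell at unit cutoff are then $\eta_\kappa=(1+3\rho/2)g$ and $\eta_\Delta=2^{-\rho}g$, where $g=2^{-\rho}\lambda_\rho^2\Delta/16\pi\kappa^3$.

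The fixed point conditions are $z=2-\eta_\kappa$, $2\chi=\eta_\Delta-\eta_\kappa$ and $\chi+z=2-\rho$. They give $g^*=\rho+O(\rho^2)$. At $\rho=0$ the steady state is exactly Gaussian\cite{silv}, so $\eta_\Delta-\eta_\kappa$ vanishes there at every loop order. Higher loops therefore contribute to it only at $O(\rho g^2)=O(\rho^3)$, and one loop suffices for
\begin{equation}
\chi=-\frac{3+2\ln2}{4}\,\rho^2+O(\rho^3),\qquad
z=2-\rho+\frac{3+2\ln2}{4}\,\rho^2+O(\rho^3).
\end{equation}
This corrects and extends the estimate $z=2-\rho/2+O(\rho^2)$ of MB\cite{aniso}. The surface is flat, as they predicted, but $\chi$ turns negative only at second order.

In summary, the response of the one dimensional KPZ equation to a nonlocal nonlinearity can be computed exactly at first order, and it yields the exact slopes of the LR exponents at $\rho=0$. The same calculation gives the logarithms for a $1/r$ kernel and the dependence on the geometry of the vertex. The passage from the response to exponents rests on the RG assumptions stated above, and is not a mathematical construction of the steady state of Eq.~(\ref{model}). The $\rho^2$ term in one dimension would require time dependent correlations of the KPZ fixed point and remains open.

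\begin{references}
\bibitem{mollify} The gradients in $V$ may be smoothed during this step. The smoothing is then removed in Eq.~(\ref{resp}), where the average is continuous as long as the three points are distinct. Throughout, $\delta v$ denotes the first order coefficient of the perturbation series.
\bibitem{aniso} Our case is $r_\kappa=-r_\lambda=1$ in their notation. Their fixed point value, inserted in their flow equation, also gives $2-\rho$ at first order. The term $3\rho/2$ in $\eta_\kappa$ is half of the corresponding term printed in their anisotropic flow. With $S$ replaced by the scalar product, our integral reproduces their isotropic flow equation. A local vertex can be generated at two loops, with a source at most $O(\rho g^2)$ by Galilean invariance at $\rho=0$. It relaxes at the rate $\rho$, so its relative size is at most $O(\rho^2)$ and it does not affect the orders quoted.
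\end{references}

\end{document}
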